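\documentclass{amsproc}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\TC}{\mathbf{TC}}
\newcommand{\TCS}{\mathbf{TC}^S}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\wcl}{\mathrm{wcl}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Symmetric Motion Planning with Arbitrary Mid-points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study symmetric motion planning algorithms in which the mid-point of
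the motion is a prescribed continuous function of its end-points. For a
closed aspherical manifold and a constant mid-point, M. Farber and
M. Grant proved that the complexity of such algorithms is greater than
twice the cup-length. We find the exact value: it is $2n+1$ for every
closed smooth aspherical $n$-manifold and every mid-point map. This
follows from a lower bound, in terms of a weighted cup-length, which
holds for all closed smooth manifolds and all mid-point maps.

When the mid-points are left free, we show that the least possible
symmetric topological complexity of a closed aspherical $n$-manifold is
$n+2$, and that the torus attains it. For $n=2$ this completes the
calculation of symmetric topological complexity for closed surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the configuration space of a mechanical system and let $PX$
be the space of paths $[0,1]\to X$. A {\em motion planner} on an open
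set $U\subseteq X\times X$ is a continuous map $s\co U\to PX$ such that
$s(x,y)$ runs from $x$ to $y$. The {\em Topological Complexity} $\TC(X)$
of M. Farber \cite{Far} is the least number of open sets with motion
planners needed to cover $X\times X$.

It is natural to ask that the system should return along the route by
which it came. A motion planner is {\em symmetric} if $U$ is invariant
under the involution $\tau(x,y)=(y,x)$ and $s(y,x)(t)=s(x,y)(1-t)$. One
may also prescribe the state of the system at time $1/2$. Write $F(X;2)$
for the complement of the diagonal in $X\times X$ and $B(X;2)$ for its
quotient by $\tau$. A {\em mid-point map} is a continuous map
$\sigma\co F(X;2)\to X$ with $\sigma\circ\tau=\sigma$. The following
invariants were introduced by M. Farber and M. Grant \cite{FG}.

\begin{definition}
The {\em Symmetric Topological Complexity} $\TCS(X)$ is one plus the
least number of open sets with symmetric motion planners needed to cover
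$F(X;2)$. Given a mid-point map $\sigma$, the number $\TCS_\sigma(X)$ is
defined in the same way, using only symmetric motion planners with
$s(x,y)(1/2)=\sigma(x,y)$.
\end{definition}

I. Basabe, J. Gonz\'alez, Y. Rudyak and D. Tamaki \cite{BGRT} considered
also the least number $\TC^\Sigma(X)$ of open sets with symmetric motion
planners needed to cover all of $X\times X$. For a closed smooth
$n$-manifold one has $\TCS(X)\leq\TC^\Sigma(X)+1$ and
\begin{equation}\label{chain}
\TC(X)\leq\TC^\Sigma(X)\leq\TCS(X)\leq\TCS_\sigma(X)\leq 2n+1,
\end{equation}
see \cite[Proposition 4.2]{BGRT} and \cite[Propositions 10, 24, 25]{FG}.
The last inequality holds because $B(X;2)$ has the homotopy type of a
complex of dimension $2n-1$.

The main theorem of \cite{FG} on mid-point maps (Theorem 26 there)
states that
\begin{equation}\label{old}
\TCS_\sigma(X)\geq 2\,\cl(X)+1
\end{equation}
if $X$ is a closed smooth aspherical manifold and $\sigma$ is constant.
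Here $\cl(X)$ is the mod 2 cup-length. As far as we know, all later
lower bounds for $\TCS_\sigma(X)$ come through (\ref{chain}). For
instance, $\TC(X)=2n+1$ for closed aspherical manifolds with non-cyclic
hyperbolic fundamental group (A. Dranishnikov \cite{Dra}, following
M. Farber and S. Mescher \cite{FM}), for symplectically atoroidal
manifolds \cite{GM}, and for the Klein bottle \cite{CV}. In general both
(\ref{old}) and the best bound obtainable from (\ref{chain}) can be
arbitrarily far from the truth; see Example \ref{gap}.

Our main result, Theorem \ref{main}, removes both hypotheses from
(\ref{old}) and strengthens its conclusion. It states that
$$\TCS_\sigma(X)\geq 2\,\wcl(X)+1$$
for {\em every} closed smooth manifold and {\em every} mid-point map.
The number $\wcl(X)\geq\cl(X)$ is a cup-length in which a class coming
from the fundamental group is counted with weight equal to its degree.
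In particular,
$$\TCS_\sigma(X)=2\dim X+1$$
for every closed smooth aspherical manifold and every $\sigma$. Thus no
choice of mid-points can make the navigation of such a manifold any
simpler.

Section \ref{secber} recalls the Berstein class and studies its
restriction to $F(X;2)$. In Section \ref{secfree} we show that the
situation is different when mid-points are not prescribed: a closed
aspherical $n$-manifold has $\TCS(X)\geq n+2$, and
$\TCS(T^n)=\TC^\Sigma(T^n)=n+2$. J. Gonz\'alez \cite{Gon} pointed out
that $T^2$ was the only closed surface for which these two invariants
were unknown.

In Section \ref{secmid} we state the main theorem and give examples
where it is sharp. Section \ref{secadm} contains the key step. We show
that an open set carrying a motion planner with mid-point map $\sigma$
behaves, for our purposes, as if it were contractible in $X\times X$,
whatever $\sigma$ may be. The proof is completed in Section
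\ref{secproof}.

{\em Throughout, $X$ is a closed connected smooth manifold of dimension
$n\geq1$, with fundamental group $\Gamma$ and classifying map
$f\co X\to B\Gamma$. We abbreviate $F(X;2)$ to $F$ and write
$p_1,p_2\co F\to X$ for the projections. As in \cite{FG}, all invariants
are unreduced, so our values are one greater than those in
\cite{BGRT,Dav,Gon,Gra}.}

\section{The Berstein class}\label{secber}

Our lower bounds use the following standard principle, which is valid
with local coefficients: if a space is covered by open sets
$U_1,\dots,U_k$ and the cohomology class $\xi_i$ vanishes on $U_i$ for
each $i$, then $\xi_1\cdots\xi_k=0$.

Let $\Lambda$ be a group and let $R$ be $\Z$ or a field. Denote by
$J=J_\Lambda$ the augmentation ideal of $R\Lambda$. Tensor products are
taken over $R$ and carry the diagonal action. The {\em Berstein class}
$\bb\in H^1(\Lambda;J)$ is represented by the cocycle $g\mapsto g-1$. It
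has the following universal property, stated by A. S. Schwarz \cite{Sch}
and proved by A. Dranishnikov and Y. Rudyak \cite{DR}: {\em every class
in $H^m(\Lambda;R)$ is the image of $\bb^m$ under a coefficient
homomorphism $J^{\otimes m}\to R$.}

Let $M$ be an $R\Lambda$-module which is free over $R$. In the exact
sequence
$$0\to J\otimes M\to R\Lambda\otimes M\to M\to0$$
the middle term is free over $R\Lambda'$ for every subgroup
$\Lambda'\subseteq\Lambda$, and the connecting homomorphism in homology
is cap product with $\bb$, up to sign. Iterating, we obtain for $m\geq1$
isomorphisms
\begin{equation}\label{shift}
\bb^{m-1}\cap\co H_m(\Lambda';M)\stackrel{\cong}{\longrightarrow}
H_1(\Lambda';J^{\otimes(m-1)}\otimes M)
\end{equation}
and an exact sequence
\begin{equation}\label{shiftzero}
0\to H_m(\Lambda;M)\stackrel{\bb^m\cap}{\longrightarrow}
(J^{\otimes m}\otimes M)_\Lambda\longrightarrow
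J^{\otimes(m-1)}\otimes M.
\end{equation}
Here the subscript denotes coinvariants, and we have used
$(R\Lambda\otimes N)_\Lambda\cong N$. Both (\ref{shift}) and
(\ref{shiftzero}) are natural with respect to inclusions of groups.

Given a field $\kk$, we call $X$ {\em $\kk$-essential} if it is
orientable over $\kk$ and $f_*[X]\neq0$ in $H_n(\Gamma;\kk)$. Every
closed aspherical manifold is $\Z_2$-essential.

\begin{proposition}\label{survive}
Let $X$ be $\kk$-essential and let $\bb$ be the Berstein class of
$\Lambda=\Gamma\times\Gamma$ over $\kk$. Then the pull-back of
$\bb^{2n-1}$ to $F$ is non-zero.
\end{proposition}
\begin{proof}
Put $N=J^{\otimes(2n-1)}$ and $z=f_*[X]$. Suppose that
$(f\times f)^*\bb^{2n-1}$ vanishes on $F$. Then it comes from
$H^{2n-1}(X\times X,F;N)$, so its cap product with $[X\times X]$ is
carried by a tubular neighbourhood of the diagonal. Applying
$(f\times f)_*$ we find that $\bb^{2n-1}\cap(z\times z)$ lies in the
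image of the map $\Delta_*\co H_1(\Gamma;N)\to H_1(\Lambda;N)$ induced
by the diagonal subgroup.

By (\ref{shift}), applied to $\Lambda$ and to this subgroup,
$z\times z=\Delta_*(y)$ for some $y\in H_{2n}(\Gamma;\kk)$. Projection
to the first factor sends $\Delta_*(y)$ to $y$ and sends $z\times z$ to
zero, as $n>0$. Hence $y=0$ and $z\times z=0$, which contradicts the
K\"unneth theorem.
\end{proof}

\section{Free mid-points}\label{secfree}

The aim of this Section is to prove the following result.

\begin{theorem}\label{free}
If $X$ is aspherical then $\TCS(X)\geq n+2$. Equality holds for the
torus $T^n$.
\end{theorem}

We begin with explicit motion planners on $T^n=\R^n/\Z^n$. Optimal
non-symmetric ones can be found in \cite{CP}.

\begin{proposition}\label{torus}
One has $\TCS(T^n)\leq n+2$.
\end{proposition}
\begin{proof}
For $(x,y)\in F(T^n;2)$ let $r_i\in[0,1/2]$ be the distance from $x_i$
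to $y_i$ in $\R/\Z$, and let $r=\max_i r_i>0$. For a non-empty set
$Q\subseteq\{1,\dots,n\}$ put
$$O_Q=\{(x,y)\mid \min_{i\in Q}r_i>\max_{j\notin Q}r_j\},$$
where the maximum over the empty set is $0$. These sets are open and
invariant. Two of them are disjoint if their index sets are distinct and
of equal size.

Suppose that $U\subseteq O_Q$ is open and invariant and carries a
{\em sign}, that is, a continuous map $\epsilon\co U\to\{\pm1\}$ with
$\epsilon\circ\tau=-\epsilon$. On $U$ we have $r_i>0$ for $i\in Q$ and
$r_j<1/2$ for $j\notin Q$. Hence $y-x$ has a unique lift
$d(x,y)\in\R^n$ with $\epsilon d_i\in(0,1)$ for $i\in Q$ and $|d_j|<1/2$
for $j\notin Q$. It is continuous and $d(y,x)=-d(x,y)$, so
$s(x,y)(t)=x+t\,d(x,y)$ is a symmetric motion planner on $U$. It is
therefore enough to cover $F(T^n;2)$ by sets $U_0,\dots,U_n$, each a
disjoint union of such sets $U$.

Let $N_Q\subseteq O_Q$ be given by the conditions $r_i>r/2$ for $i\in Q$
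and $r_j<r/2$ for $j\notin Q$. The sets $N_Q$ are pairwise disjoint,
whatever the sizes of their index sets. On $N_Q$ the function
$$m=\exp(2\pi\sqrt{-1}\,x_i)-\exp(2\pi\sqrt{-1}\,y_i),\qquad i=\min Q,$$
is nowhere zero and satisfies $m\circ\tau=-m$. Let $U_0$ and $U_1$ be
the subsets of $\bigcup_QN_Q$ on which $\mathrm{Re}\,m\neq0$ and
$\mathrm{Im}\,m\neq0$ respectively. For $\epsilon$ we take the sign of
$\mathrm{Re}\,m$ or of $\mathrm{Im}\,m$.

Next, for $\emptyset\neq S\subsetneq Q$ let $O_{Q,S}\subseteq O_Q$ be
given by
$$\min_{i\in S}r_i-\max_{j\in Q-S}r_j>
\tfrac12\big(\max_{i\in Q}r_i-\min_{i\in Q}r_i\big).$$
For fixed $Q$ these sets are disjoint, since at most one of the gaps
between consecutive numbers $r_i$, $i\in Q$, can exceed half of their
range. On $O_{Q,S}$ we have $0<r_j<1/2$ for $j=\min(Q-S)$, and we take
$\epsilon$ to be the sign of $\sin2\pi(y_j-x_j)$. For $2\leq k\leq n$
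let $U_k$ be the disjoint union of the $O_{Q,S}$ with $|Q|=k$.

It remains to see that these sets cover. If all non-zero $r_i$ are equal
then $(x,y)$ lies in some $N_Q$, and so in $U_0\cup U_1$. Otherwise let
$S$ and $Q-S$ be the sets of indices at which the largest and the second
largest values are taken. Then $(x,y)\in O_{Q,S}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Only the lower bound is left. By \cite[Theorem 17]{FG}, one has
$\TCS(X)\geq k+2$ whenever a product of $k$ classes of the form
$u\times v+v\times u$ is non-zero in $H^*(X\times X;\Z_2)$. If $\Gamma$
is abelian then $X\simeq T^n$, and we may use the classes
$u_i\times1+1\times u_i$ for a basis $u_1,\dots,u_n$ of $H^1(X;\Z_2)$.
So it suffices to show that $\TCS(X)\leq n+1$ forces $\Gamma$ to be
abelian. (Compare the use of centralisers in \cite{FM}.)

Take $R=\Z$ and $J=J_\Gamma$. Let $\mathfrak v\in H^1(X\times X;J)$ be
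the class of A. Costa and M. Farber \cite{CF}, represented by
$(g,h)\mapsto gh^{-1}-1$, where $(g,h)$ acts on $J$ by
$a\mapsto gah^{-1}$. It vanishes on the diagonal, and hence on the
domain of any motion planner. On a slice $X\times\{x_0\}$ it restricts
to the Berstein class $\bb$ of $\Gamma$.

If $\TCS(X)\leq n+1$ then $\mathfrak v^n$ vanishes on $F$. Let $\Z^w$ be
the orientation module of $X$. By the Thom isomorphism, $\mathfrak v^n$
comes from an element
$$\beta\in H^0(X;J^{\otimes n}\otimes\Z^w)\cong
H^n(X\times X,F;J^{\otimes n}),$$
where on the left $\Gamma$ acts on $J$ by conjugation. The slice meets
the diagonal transversally in one point. Therefore $\bb^n\cap[X]$ is, up
to sign, the class of $\beta$ in $(J^{\otimes n}\otimes\Z^w)_\Gamma$,
where now $\Gamma$ acts on $J$ by left multiplication.

Let $C\subseteq\Gamma$ be the subgroup of elements with finitely many
conjugates. As an element of $\Z[\Gamma^n]$, the class $\beta$ has
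finite support which is invariant under conjugation. Thus
$\beta\in J^{\otimes n}\cap\Z[C^n]=J_C^{\otimes n}$. Compare the
sequences (\ref{shiftzero}) for $C$ and for $\Gamma$, with $m=n$ and
$M=\Z^w$. Since $J_C^{\otimes(n-1)}\to J^{\otimes(n-1)}$ is injective,
the class of $\beta$ in $(J_C^{\otimes n}\otimes\Z^w)_C$ comes from an
element of $H_n(C;\Z^w)$, and this element maps to $\pm[X]$. Hence the
covering of $X$ corresponding to $C$ is compact and has one sheet, that
is, $C=\Gamma$.

As $\Gamma$ is finitely generated, its centre has finite index. By
Schur's theorem its commutator subgroup is finite, and so is trivial
because $\Gamma$ is torsion-free.
\end{proof}

\begin{corollary}\label{sigmatorus}
One has $\TC^\Sigma(T^n)=n+2$ for all $n\geq1$.
\end{corollary}
\begin{proof}
The upper bound follows from Proposition \ref{torus} and (\ref{chain}).
The case $n=1$ is due to D. Davis \cite{Dav} and M. Grant \cite{Gra}.
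For $n\geq2$ we extend the calculation made for $T^2$ in
\cite[Section 4]{Gon}. It is shown there that $\TC^\Sigma(X)$ is greater
than the mod 2 cup-length of the symmetric square $SP^2(X)$. By results
of M. Nakaoka, recalled in the same place, the mod 2 transfer
$\mathrm{tr}\co H^*(X\times X)\to H^*(SP^2(X))$ satisfies
$\mathrm{tr}(a)\,\mathrm{tr}(b)=\mathrm{tr}(a(b+\tau^*b))$, and
$\mathrm{tr}(\omega\times\omega)\neq0$ for the top class $\omega$ when
$n\geq2$. On the torus $\omega=u_1\cdots u_n$, and
$$\mathrm{tr}(1\times\omega)\prod_{i=1}^n\mathrm{tr}(u_i\times1)
=\mathrm{tr}(\omega\times\omega)$$
is a non-zero product of $n+1$ classes of positive degree.
\end{proof}

\section{Prescribed mid-points}\label{secmid}

In Lusternik--Schnirelmann theory a class of degree $a$ which comes from
$B\Gamma$ has category weight at least $a$ (see \cite{Rud}). This
suggests the following definition.

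\begin{definition}
The {\em weighted cup-length} $\wcl_\kk(X)$ over a field $\kk$ is the
largest value of $a+b$, with $a,b\geq0$, for which there is a non-zero
product
\begin{equation}\label{product}
f^*(v)\,u_1\cdots u_b\in H^*(X;\kk),
\end{equation}
where $v\in H^a(B\Gamma;\kk)$ and the classes $u_i\in H^*(X;\kk)$ have
positive degree. We omit the subscript when $\kk=\Z_2$.
\end{definition}

Clearly $\cl(X)\leq\wcl(X)\leq n$, and $\wcl_\kk(X)=n$ if $X$ is
$\kk$-essential. We can now state the main result.

\begin{theorem}\label{main}
Let $X$ be a closed connected smooth manifold of positive dimension
which is orientable over a field $\kk$. If $\kk=\Z_2$ or $\kk=\Q$, then
for every mid-point map $\sigma$ one has
\begin{equation}\label{new}
\TCS_\sigma(X)\geq2\,\wcl_\kk(X)+1.
\end{equation}
If $\sigma$ is constant, then (\ref{new}) holds with no further
restriction on $\kk$.
\end{theorem}

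The proof is given in Section \ref{secproof}. Note that orientability
over $\Z_2$ is automatic. Together with the upper bound in
(\ref{chain}), the theorem yields:

\begin{corollary}\label{exact}
Let $X$ be a closed smooth $n$-manifold which is aspherical, or more
generally $\Z_2$-essential or $\Q$-essential. Then $\TCS_\sigma(X)=2n+1$
for every mid-point map $\sigma$.
\end{corollary}

To see that (\ref{new}) is sharp in other cases too, we need a better
upper bound. Let $c(X)$ be the least number of open sets, each
contractible in $X$, which cover the complement of a point $p\in X$.
Since $X-p$ has the homotopy type of a connected complex of dimension at
most $n-1$, we have $c(X)\leq n$. The next proof is a symmetric version
of the usual proof of the product inequality for category.

\begin{proposition}\label{upper}
If $\sigma$ is constant then $\TCS_\sigma(X)\leq2c(X)+1$. Moreover,
$c(X\times Y)\leq c(X)+c(Y)$ for closed connected manifolds $X$ and $Y$.
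\end{proposition}
\begin{proof}
Let $c=c(X)$. Write $X-p=U_0\cup\dots\cup U_{c-1}$ with each $U_i$ open
and contractible in $X$, and let $U_c$ be an open disc about $p$. Fix
contractions of all these sets to the value of $\sigma$. Choose
continuous functions $h_i\geq0$ with sum $1$ such that $h_i$ is positive
exactly on $U_i$. Then $h_c(x)=1$ only for $x=p$. Let $I_i(x)$ be the
open interval from $\sum_{l<i}h_l(x)$ to $\sum_{l\leq i}h_l(x)$, and put
$$W_{ij}=\{(x,y)\mid I_i(x)\cap I_j(y)\neq\emptyset\}
\subseteq U_i\times U_j.$$
These sets are open, and $W_{ij}\cap W_{i'j'}=\emptyset$ if $i<i'$ and
$j>j'$. Hence $W_m=\bigcup_{i+j=m}W_{ij}$ is a disjoint union, and it is
invariant. On $W_{ij}$ follow the contraction of $U_i$ from $x$, and
then the reversed contraction of $U_j$ to $y$. This defines a symmetric
motion planner on $W_m$ with the required mid-point.

The lengths of the intervals $I_i(x)\cap I_j(y)$ add up to $1$. The one
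with $i=j=c$ has length less than $1$ unless $x=y=p$. So
$W_0,\dots,W_{2c-1}$ cover $X\times X-(p,p)$, which contains $F$. This
proves the first statement. The same construction, applied to covers of
$X$ and of $Y$, proves the second.
\end{proof}

\begin{example}\label{gap}
Let $M$ be an aspherical integral homology $3$-sphere, such as the
Brieskorn manifold $\Sigma(2,3,7)$, and let $X=M^k\times T^k$. Corollary
\ref{exact} gives $\TCS_\sigma(X)=8k+1$ for all $\sigma$. Since
$\cl(X)=2k$, the bound (\ref{old}) is only $4k+1$. The product
inequality
$\TC^\Sigma(Y\times Z)\leq\TC^\Sigma(Y)+\TC^\Sigma(Z)-1$ of
\cite[Section 4]{Gon} and Corollary \ref{sigmatorus} give
$\TCS(X)\leq7k+3$. So for $k\geq3$ the value $8k+1$ cannot be deduced
from any lower bound for $\TC$, $\TC^\Sigma$ or $\TCS$.
\end{example}

\begin{example}
Let $Y$ be a $\Z_2$-essential manifold of dimension $d$, or a point, and
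let $X=Y\times S^{m_1}\times\dots\times S^{m_r}$. Then $\wcl(X)\geq d+r$
and $c(X)\leq d+r$. Hence $\TCS_\sigma(X)\geq2(d+r)+1$ for all $\sigma$,
with equality when $\sigma$ is constant.
\end{example}

\begin{example}
For a planar robot arm with $n$ joints we have $\TC(T^n)=n+1$ by
\cite{Far}, while $\TCS(T^n)=n+2$ and $\TCS_\sigma(T^n)=2n+1$ for all
$\sigma$. Thus symmetry raises the complexity by one, and prescribing
the mid-points, in any way, raises it by a further $n-1$.
\end{example}

\section{Admissible sets}\label{secadm}

Fix a mid-point map $\sigma$. We call an open set $U\subseteq F$
{\em admissible} if the three maps $p_1,\sigma,p_2\co U\to X$ are
homotopic. The domain of a motion planner with mid-point map $\sigma$ is
admissible, since the two halves of the motion provide the homotopies.

If $\sigma$ is constant, an admissible set is contractible in
$X\times X$. In this Section we prove two substitutes for this fact
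which hold for every $\sigma$. In both, the symmetry of $\sigma$
produces a factor of $2$. The idea goes back to B. Eckmann's work on
spaces with a mean \cite{Eck}. Unlike a mean, however, $\sigma$ is not
defined on the diagonal and need not extend over it.

\begin{proposition}\label{cohvan}
Let $\kk$ be $\Z_2$ or $\Q$, let $X$ be orientable over $\kk$, and let
$U$ be admissible. If $u\in H^k(X;\kk)$ with $0<k<n$, then $p_1^*u$ and
$p_2^*u$ vanish on $U$.
\end{proposition}
\begin{proof}
By the Thom isomorphism $H^k(X\times X,F)=0$ for $k<n$. The map
$H^n(X\times X,F)\to H^n(X\times X)$ is injective, because the diagonal
class restricts to a generator on a slice $X\times\{x_0\}$. Hence
$H^k(X\times X)\to H^k(F)$ is an isomorphism for $k<n$. This holds with
coefficients in $\kk$, and also in $\Z$ when $\kk=\Q$.

Thus $\sigma^*u$ has a unique extension $\xi\in H^k(X\times X)$, and by
uniqueness $\tau^*\xi=\xi$. Let $\Phi(u)\in H^k(X)$ be the restriction
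of $\xi$ to a slice. Over $\kk$ we may write
$$\xi=\Phi(u)\times1+1\times\Phi(u)+\sum_i a_i\times b_i,
\qquad 0<\deg a_i,\ \deg b_i<k.$$
On $U$ we have $p_1^*=\sigma^*=p_2^*$, and therefore
$$p_1^*\big(u-2\Phi(u)\big)=\sum_i p_1^*(a_i)\,p_1^*(b_i)
\quad\text{in } H^k(U;\kk).$$
The right-hand side is zero by induction on $k$; for $k=1$ the sum is
empty. It remains to note that the endomorphism $1-2\Phi$ of
$H^k(X;\kk)$ is invertible. Over $\Z_2$ it is the identity. Over $\Q$
its determinant is an odd integer, since $\Phi$ is defined over $\Z$.
\end{proof}

\begin{theorem}\label{odd}
Let $n\geq3$ and let $U$ be a connected admissible set. Then the image
of $\pi_1(U)$ in $\pi_1(X\times X)=\Gamma\times\Gamma$ is a finite
abelian group of odd order.
\end{theorem}

The proof needs some notation and a lemma. Let $\tilde X$ be the
universal cover of $X$ and let $\tilde F$ be the preimage of $F$ in
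$\tilde X\times\tilde X$. Its complement is a closed submanifold of
codimension $n\geq3$, so $\tilde F$ is simply connected. It is therefore
the universal cover of $B(X;2)$, with deck group
$$W=(\Gamma\times\Gamma)\rtimes\langle\tau\rangle,
\qquad \tau(g,h)\tau=(h,g).$$
As $\sigma$ factors through $B(X;2)$, a lift
$\tilde\sigma\co\tilde F\to\tilde X$ is equivariant with respect to a
homomorphism $\rho\co W\to\Gamma$. Put
$$t=\rho(\tau),\qquad\theta(g)=\rho(g,g).$$
Then $t^2=1$ and $\theta$ is an endomorphism of $\Gamma$. If $X$ is
aspherical then $\Gamma$ is torsion-free, so that $t=1$ and the next
lemma is trivial.

\begin{lemma}\label{twist}
One has $\theta(t)=1$.
\end{lemma}
\begin{proof}
Suppose not. Then $t\neq1$, and $\tau$ and $(t,t)$ generate a subgroup
$V\cong\Z_2\times\Z_2$ of $W$. Its third non-trivial element
$(t,t)\tau=(t,1)\tau(t,1)^{-1}$ is conjugate to $\tau$. Hence $\rho$ is
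injective on $V$, and $V$ acts freely on $\tilde X$ through $\rho$.

Lift a Riemannian metric from $X$ to $\tilde X$. For small $\delta>0$
the formula $e(w)=(\exp(\delta w),\exp(-\delta w))$ defines a map from
the unit tangent bundle of $\tilde X$ to $\tilde F$. It satisfies
$e(-w)=\tau e(w)$, and $e(gw)=(g,g)e(w)$ for $g\in\Gamma$. Restricting
$\tilde\sigma\circ e$ to one fibre gives a map
$\tilde h\co S^{n-1}\to\tilde X$ with $\tilde h(-v)=t\,\tilde h(v)$,
which covers a map $h\co\R P^{n-1}\to X$.

Let $S$ be the space of pairs $(v,w)$, where $v\in S^{n-1}$ and $w$ is a
unit tangent vector at $\tilde h(v)$. The group $V$ acts freely on $S$
by
$$\tau(v,w)=(v,-w),\qquad(t,t)(v,w)=(-v,tw),$$
and $P=S/V$ is the projective bundle of $h^*TX$ over $\R P^{n-1}$. Let
$\alpha,\beta\in H^1(P;\Z_2)$ classify the double covers
$S/\langle\tau\rangle$ and $S/\langle(t,t)\rangle$. Then $\alpha$ comes
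from the generator of $H^1(\R P^{n-1};\Z_2)$ and $\beta$ is the class of
the tautological line bundle. By the Leray--Hirsch theorem,
$\alpha^{n-1}\beta^{n-1}\neq0$.

On the other hand, $(v,w)\mapsto\tilde\sigma(e(w))$ is a $V$-equivariant
map $S\to\tilde X$. So $\alpha$ and $\beta$ are pulled back from the
$n$-manifold $\tilde X/\rho(V)$. This is impossible, since $2n-2>n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
By Lemma \ref{twist} the homomorphism $\theta\circ\rho$ kills $\tau$. So
we may define an endomorphism $\phi$ of $\Gamma$ by
$$\phi(g)=\theta\rho(g,1)=\theta\rho(1,g).$$
Its image $A$ is finitely generated, and is abelian because $(g,1)$
commutes with $(1,h)$. Note that $\theta(\theta(g))=\phi(g)^2$.

Let $H\subseteq\Gamma\times\Gamma=\pi_1(F)$ be the image of $\pi_1(U)$.
Freely homotopic maps induce conjugate homomorphisms. Hence there are
$c_1,c_2\in\Gamma$ such that
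$$g_i=c_i\,\rho(g_1,g_2)\,c_i^{-1}\qquad
\text{for all }(g_1,g_2)\in H,\quad i=1,2.$$
Put $H_0=\rho(H)$. Then $H$ consists of the elements
$(c_1,c_2)(g,g)(c_1,c_2)^{-1}$ with $g\in H_0$, and in particular
$H\cong H_0$. Applying $\rho$ gives $g=c\,\theta(g)\,c^{-1}$ for
$g\in H_0$, where $c=\rho(c_1,c_2)$. Substituting this equation into
itself, we obtain
\begin{equation}\label{double}
g=d\,\phi(g)^2\,d^{-1}\qquad\text{for all }g\in H_0,
\quad\text{where } d=c\,\theta(c).
\end{equation}
Thus $\phi$ is injective on $H_0$.

Write $A$ additively and let $\psi\co A\to A$ be the restriction of
$\phi$. Applying $\phi$ to (\ref{double}) shows that $\phi(H_0)$ lies in
the subgroup $N=\{a\in A\mid a=2\psi(a)\}$. This subgroup is preserved
by $\psi$, and so $N=2N$. A finitely generated abelian group with this
property is finite of odd order. Since $H$ embeds in $N$, the theorem
follows.
\end{proof}

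\section{Proof of Theorem \ref{main}}\label{secproof}

Put $\ell=\wcl_\kk(X)$. If $\ell=1$ the claim follows from
(\ref{chain}), because $\TCS(X)\geq3$ for every closed manifold of
positive dimension \cite[Corollary 18]{FG}. Assume that $\ell\geq2$. We
shall find $2\ell-1$ cohomology classes of $F$ which vanish on every
admissible set and have non-zero product. It will follow that at least
$2\ell$ admissible sets are needed to cover $F$, and hence that
$\TCS_\sigma(X)\geq2\ell+1$.

Choose a non-zero product $w=f^*(v)u_1\cdots u_b$ as in (\ref{product}),
with $a+b=\ell$. By Poincar\'e duality and the maximality of $\ell$, the
class $w$ has degree $n$. As $\ell\geq2$, every $u_i$ has degree less
than $n$. If $n=2$ then $X$ is not a sphere, so its cup-length over
$\kk$ is $2$, and we choose $w$ with $a=0$ and $b=2$. Thus $a>0$ only if
$n\geq3$.

Let $\bb$ denote the pull-back to $F$ of the Berstein class of
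$\Gamma\times\Gamma$ over $\kk$. We claim that on every admissible set
$U$ the classes $p_1^*u_i$ and $p_2^*u_i$ vanish, and that $\bb$
vanishes too if $n\geq3$. For constant $\sigma$ this is clear, because
$U$ is contractible in $X\times X$. Otherwise $\kk$ is $\Z_2$ or $\Q$,
and the first assertion is Proposition \ref{cohvan}. By Theorem
\ref{odd}, the restriction of $\bb$ to a component of $U$ is pulled back
from $H^1(H;J)$ for a finite group $H$ of odd order. This cohomology
group is zero, as the order of $H$ is invertible in $\kk$. The claim
follows.

If $b=0$ then $\ell=a=n$ and $X$ is $\kk$-essential. In this case
$\bb^{2n-1}$ is the required product, by Proposition \ref{survive}.

If $b\geq1$ put $w'=f^*(v)u_1\cdots u_{b-1}$, so that $w'u_b=w$ and
$wu_b=0$. In $H^*(X\times X;\kk)$ we have
$$(w\times w')(1\times u_b-u_b\times1)=w\times w\neq0.$$
The second factor vanishes on a tubular neighbourhood of the diagonal,
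and this neighbourhood together with $F$ covers $X\times X$. Hence the
first factor,
$$w\times w'=\pm(f\times f)^*(v\times v)\prod_{i=1}^{b}(u_i\times1)
\prod_{i=1}^{b-1}(1\times u_i),$$
does not vanish on $F$. By the universal property of the Berstein class,
its restriction to $F$ is the image under a coefficient homomorphism of
$$\bb^{2a}\prod_{i=1}^{b}p_1^*u_i\prod_{i=1}^{b-1}p_2^*u_i.$$
This product is therefore non-zero. It has $2a+2b-1=2\ell-1$ factors,
each of which vanishes on every admissible set. This completes the
proof. \qed

\begin{remark}
We do not know whether (\ref{new}) holds for non-constant $\sigma$ over
fields of odd characteristic. For example, an $n$-dimensional lens space
with fundamental group of odd prime order $p$ is $\Z_p$-essential, so it
has $\TCS_\sigma=2n+1$ for constant $\sigma$. Our argument does not
determine its complexity for an arbitrary mid-point map.
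\end{remark}

\end{document}
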